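\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\co}{\mathrm{c}_{\mathrm{o}}^*}
\newcommand{\Q}{\mathcal Q}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Cancellation of arithmetic means]{Cancellation of Arithmetic Means\\ in Operator Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which principal ideals of $B(H)$ have each of the three second order arithmetic mean cancellation properties of Kaftal and Weiss, and we do the same in all higher orders. In second order, equality cancellation and lower inclusion cancellation both hold exactly when the ratio of regularity of the mean of a generator is equivalent to a Lipschitz function of $\log n$. Upper inclusion cancellation holds exactly when the generator satisfies either the exponential $\Delta_2$-condition or an explicit condition of slow decrease. Necessary and sufficient conditions are also obtained for countably generated ideals. We answer in the negative the question of whether an ideal generated by regular sequences must have second order equality cancellation.
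\end{abstract}

\maketitle

\section{\leftline{\bf Introduction}}\label{S:1}

By a theorem of Calkin \cite{Ca}, a two-sided ideal of $B(H)$ is determined by the s-number sequences of its elements. Dykema, Figiel, Weiss and Wodzicki \cite{DFWW} showed that the arithmetic means of these sequences control the commutator space of the ideal, and hence its traces. This makes it natural to ask how much is lost in passing from an ideal $I$ to its arithmetic mean ideals $I_a, I_{a^2},\dots$. Kaftal and Weiss studied the first step in \cite{KWdens} and the second in \cite{KW} (see also the announcement \cite{KWpnas} and the survey \cite{KWsurv}).

Let $1\le p<q$. We say that $I$ has \textit{lower}, \textit{upper}, or \textit{equality cancellation of type $(q,p)$} if, respectively, the following implication holds for every ideal $J$:
\begin{itemize}
\item[(i)] $J_{a^q}\subset I_{a^q}\Rightarrow J_{a^p}\subset I_{a^p}$,
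\item[(ii)] $J_{a^q}\supset I_{a^q}\Rightarrow J_{a^p}\supset I_{a^p}$,
\item[(iii)] $J_{a^q}= I_{a^q}\Rightarrow J_{a^p}= I_{a^p}$.
\end{itemize}
The second order cancellations are those of type $(2,1)$.

In response to a question of Wodzicki, Kaftal and Weiss constructed a principal ideal without second order equality cancellation \cite[Example 4.3]{KW}. For $I=(\eta)$ they then found sufficient conditions involving the ratio of regularity $r(\eta_a)=\eta_{a^2}/\eta_a$ \cite[Theorems 4.5, 4.6, 4.8]{KW}. Lower cancellation holds if $r(\eta_a)$ is equivalent to a monotone sequence. Equality cancellation holds if $r(\eta_a)\asymp\log$ or if $\eta$ is regular. Upper cancellation holds if $r(\eta_a)\asymp \log$ or if $\eta\asymp\widehat\eta$ (the notation is explained in Section \ref{S:2}). In higher orders they treated the case of a logarithmic ratio \cite[Theorem 4.9]{KW}. They left open whether their conditions for lower and for equality cancellation are necessary. They also asked whether equality cancellation holds for every ideal whose s-number sequences are all dominated by regular ones from the same ideal. We know of no later work on these questions.

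Our main results settle the problem for principal ideals, in all types $(q,p)$. The second order lower and equality cancellations turn out to be the same property, and $(\eta)$ has it if and only if, for some constant $C$,
\begin{equation}\label{e:tame}
r(\eta_a)_n\le C\Big(r(\eta_a)_N+\log\frac Nn\Big)\qquad\text{for all } n\le N
\end{equation}
(Theorem \ref{T:lower}). Thus the ratio may oscillate widely, provided that it never falls too fast. In particular, the conditions of \cite{KW} are not necessary (Example \ref{E:tame}). In type $(q,p)$ the criterion is \eqref{e:tame} with $r(\eta_{a^{q-1}})$ in place of $r(\eta_a)$. It does not depend on $p$, and it becomes strictly stronger each time $q$ increases.

Upper cancellation, by contrast, depends on neither $p$ nor $q$. It holds for $(\eta)$ if and only if
\[
\sum_{j=1}^{n^2}\eta_j=O\Big(\sum_{j=1}^{n}\eta_j\Big)
\qquad\text{or}\qquad
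\eta_n=O\big(\eta_{\lceil n\log(e+1/\eta_n)\rceil}\big)
\]
(Theorem \ref{T:upper}). The first alternative is the exponential $\Delta_2$-condition of \cite{KW}. The second is strictly weaker than $\eta\asymp\widehat\eta$ (Example \ref{E:slow}).

The proofs rest on pointwise bounds for a mean of order $p$ in terms of bounds for the mean of order $q$. These bounds, which are optimal up to constants, are the subject of Section \ref{S:4}. For each of the three cancellations they give a condition that is sufficient for all ideals and necessary whenever $I_a$ is countably generated (Theorem \ref{T:general}). They also produce an ideal that is generated by countably many regular sequences and has no equality cancellation of any type (Example \ref{E:regular}), which answers the remaining question above. Beyond the countably generated case we do not obtain a characterization. Examples \ref{E:nolower} and \ref{E:noupper} show that our conditions for the two inclusion cancellations cease to be necessary there.

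\section{\leftline{\bf Preliminaries and notation}}\label{S:2}

Throughout, $H$ is a separable infinite-dimensional Hilbert space, and ideals of $B(H)$ are two-sided, proper and nonzero. We write $\co$ for the cone of sequences decreasing to $0$, and $\Sigma(I)\subset\co$ for the set of s-number sequences of elements of $I$. If $I$ is generated by (the diagonal operators of) a family of sequences, then $\Sigma(I)$ consists of the $\xi\in\co$ with $\xi=O(D_n\zeta)$ for some $n$ and some finite sum $\zeta$ of generators. Here $D_n$ repeats each entry $n$ times. The ideal generated by $\eta$ is denoted by $(\eta)$.

Set $(\eta_a)_n=\frac1n\sum_1^n\eta_j$, and let $\eta_{a^p}$ be the $p$-fold iterate. The ideal $I_{a^p}$ is given by
\[
\Sigma(I_{a^p})=\{\xi\in\co\mid \xi=O(\eta_{a^p})\text{ for some }\eta\in\Sigma(I)\}.
\]
We write $A\lesssim B$, and say that $B$ \textit{dominates} $A$, if $A\le CB$. The constant may depend on the orders and on the fixed functions or sequences involved, but not on running variables or indices. \textit{Equivalence}, $A\asymp B$, is domination in both directions.

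A nonzero $\eta\in\co$ is \textit{regular} if $\eta_a\asymp\eta$. It satisfies the \textit{exponential $\Delta_2$-condition} if $\sum_1^{n^2}\eta_j\lesssim\sum_1^n\eta_j$. The \textit{ratio of regularity} of a strictly positive $\xi\in\co$ is $r(\xi)=\xi_a/\xi$. We use two known facts about nonzero $\eta\in\co$:
\begin{itemize}
\item $\eta$ is regular if and only if $\eta_a$ is (\cite[Theorem 3.10]{DFWW}, \cite[Corollary 3.10]{KW});
\item $\eta$ satisfies the exponential $\Delta_2$-condition if and only if $r(\eta_a)_n\asymp\log n$ for $n\ge2$ (\cite[Proposition 3.11]{KW}).
\end{itemize}
For nonsummable $\eta$, the sequence $\widehat\eta$ of \cite{KWdens} is $\widehat\eta_n=(\eta_a)_{\nu}$, where $\nu$ is the least integer with $\sum_1^\nu\eta_j\ge n\eta_1$. We need it only for comparison.

In the variable $x=\log n$, taking a mean becomes integration. Let $\Q$ be the set of nondecreasing functions $f:\R\to(0,\infty)$ for which $e^{-x}f(x)$ is bounded, nonincreasing, and tends to $0$ as $x\to+\infty$. Such a function is locally Lipschitz and is equivalent to $e^x$ on every half-line $(-\infty,T]$. Put
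\[
Vf(x)=\int_{-\infty}^xf(y)\,dy,\qquad
f_\eta(x)=\int_0^{e^x}\eta_{\lceil y\rceil}\,dy\quad(0\ne\eta\in\co).
\]
Then $f_\eta\in\Q$. The formula $Vf(x)=\int_0^\infty f(x-y)\,dy$ shows that $Vf\in\Q$ and $Vf\ge f$ for $f\in\Q$. Moreover $Vf$ is convex, strictly increasing and unbounded.

\begin{lemma}\label{L:model}
{\rm(i)} For $0\ne\eta\in\co$, $p\ge1$ and $x\in\R$,
\[
(\eta_{a^p})_{\lceil e^x\rceil}\le e^{-x}V^{p-1}f_\eta(x)\le2^p(\eta_{a^p})_{\lceil e^x\rceil}.
\]
{\rm(ii)} Every $f\in\Q$ is equivalent to some $f_\eta$.
\end{lemma}

\begin{proof}
(i) Regard $\xi\in\co$ as the step function $\xi_{\lceil y\rceil}$, and let $A\varphi(y)=\frac1y\int_0^y\varphi$. The function $A\xi$ is nonincreasing, is constant on $(0,1]$, and agrees with $\xi_a$ at the integers. Since $(\xi_a)_{n-1}\le2(\xi_a)_n$, we get $\xi_a\le A\xi\le2\xi_a$. Iterate this and note that $V^{p-1}f_\eta(x)=e^xA^p\eta(e^x)$.

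(ii) This is the standard concave majorant argument. The function $S(y)=\inf_xf(x)(1+ye^{-x})$ is concave and nondecreasing on $[0,\infty)$, with $S(0)=0$ and $f(\log y)\le S(y)\le2f(\log y)$. Take $\eta_n=S(n)-S(n-1)$. Then $f_\eta\asymp f$ at the points $\log n$, and hence everywhere, as both functions belong to $\Q$.
\end{proof}

Let $\Q(I)$ be the set of $f\in\Q$ dominated by $f_\eta$ for some nonzero $\eta\in\Sigma(I)$. By Lemma \ref{L:model}, \textit{$J_{a^p}\subset I_{a^p}$ if and only if for each $g\in\Q(J)$ there is an $f\in\Q(I)$ with $V^{p-1}g\lesssim V^{p-1}f$.} We use this translation without further comment.

We have $f_{\xi+\eta}=f_\xi+f_\eta$ and $f_{D_n\eta}\le nf_\eta$. So for every nonempty family in $\Q$ there is an ideal $I$ such that $\Q(I)$ is \textit{generated} by that family, that is, consists of the members of $\Q$ dominated by its finite sums. If $I_a=(\eta_a)$, then $\Q(I)$ is generated by $f_\eta$. If $I_a$ is countably generated, in particular if $I$ is, then $\Q(I)$ is generated by an increasing sequence. Both assertions follow from $D_n(\eta_a)\le n\eta_a$.

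\begin{lemma}\label{L:basic}
Let $f\in\Q$, $m\ge1$, $F=V^mf$ and $u\le s\le x$. Then
\begin{itemize}
\item[(i)] $F(x)\ge F(u)+f(u)(x-u)^m/m!$;
\item[(ii)] $F^{1/m}$ is convex;
\item[(iii)] $F(x)^{1/m}\le F(u)^{1/m}+\big(V^m(f\one_{(u,\infty)})(x)\big)^{1/m}$;
\item[(iv)] $F(x)^{1/m}\le F(u)^{1/m}+\big(x-u+e^{(x-s)/m}\big)f(s)^{1/m}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from Taylor's formula. By Fubini's theorem,
\begin{gather*}
m!\,F(x)=\int_\R(x-y)_+^m\,df(y),\\
m!\,V^m(f\one_{(u,\infty)})(x)=\int_\R(x-\max(u,y))_+^m\,df(y).
\end{gather*}
Now $(x-y)_+$ is convex in $x$, and for $x\ge u$ it equals $(u-y)_++(x-\max(u,y))_+$. So (ii) and (iii) follow from Minkowski's inequality in $L^m(df)$. Finally, $f(y)\le f(s)(1+e^{y-s})$ for all $y$, whence
\[
V^m(f\one_{(u,\infty)})(x)\le f(s)\big((x-u)^m+e^{x-s}\big).
\]
Thus (iv) follows from (iii).
\end{proof}

Taking $u=x/2$ in (i), and $u=0$, $s=x$ in (iv), we obtain
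\begin{equation}\label{e:crude}
x^mf(x/2)\lesssim V^mf(x)\lesssim x^mf(x)\qquad(x\ge1).
\end{equation}
Our test functions are $b_u(x)=\min(e^{x-u},1)\in\Q$. For $m\ge0$,
\begin{equation}\label{e:bump}
V^mb_u(x)=
\begin{cases}
e^{x-u}&\text{for }x\le u,\\
\sum_{i=0}^m\frac{(x-u)^i}{i!}\asymp(1+x-u)^m&\text{for }x\ge u,
\end{cases}
\end{equation}
with constants depending only on $m$.

\section{\leftline{\bf Ratios of regularity}}\label{S:3}

Given $f\in\Q$ and $m\ge1$, define the ratio $r_m$ and the doubling time $h_m$ by
\[
r_m=\frac{V^mf}{V^{m-1}f},\qquad V^mf\big(s+h_m(s)\big)=2V^mf(s).
\]
Thus $r_m\ge1$, $(\log V^mf)'=1/r_m$, and $s+h_m(s)$ is increasing. Since $V^mf$ belongs to $\Q$ and is convex, $\log2\le h_m\le r_m$. If $f\asymp f_\eta$, then $r_m(x)\asymp r(\eta_{a^m})_{\lceil e^x\rceil}$.

\begin{definition}\label{D:tame}
A function $\rho\ge1$ on $\R$ is tame if $\rho(s)\lesssim\rho(t)+|t-s|$ for all $s,t$. A sequence $\rho\ge1$ is tame if $\rho_n\lesssim\rho_N+|\log(N/n)|$ for all $n,N$.
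\end{definition}

A function $\rho\ge1$ is tame exactly when it is equivalent to a Lipschitz function, as one sees by considering $\inf_t(\rho(t)+|t-s|)$. For $f\asymp f_\eta$, the function $r_m$ is tame if and only if the sequence $r(\eta_{a^m})$ is. By (i) below, only $n\le N$ needs to be checked, as in \eqref{e:tame}.

\begin{lemma}\label{L:ratio}
Let $f\in\Q$ and $m\ge1$.
\begin{itemize}
\item[(i)] $r_m(t)\le r_m(s)+t-s$ for $s\le t$.
\item[(ii)] $r_m\le2r_{m+1}$.
\item[(iii)] $r_m$ is tame if and only if $r_m\lesssim h_m$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $F=V^mf$, $r=r_m$ and $h=h_m$.

(i) This is the continuous form of \cite[Corollary 3.7(ii)]{KW}. Divide $F(t)\le F(s)+(t-s)F'(t)$ by $F'(t)$ and use $F'(t)\ge F'(s)$.

(ii) The positive function $F$ lies above its tangent at $s$, so $VF(s)\ge\frac12F(s)r(s)$.

(iii) Suppose that $r$ is tame with constant $C$. Then $r(x)\ge r(s)/(2C)$ for $s\le x\le s+r(s)/(2C)$. Hence $\log F$ increases by at most $\frac12<\log2$ on $[s,s+r(s)/(4C)]$, and $h(s)\ge r(s)/(4C)$. Conversely, if $r\lesssim h$ and $s\le t$, then $r(s)\lesssim h(s)\le h(t)+t-s\le r(t)+t-s$. Together with (i), this is tameness.
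\end{proof}

\begin{proposition}\label{P:orders}
Let $f\in\Q$.
\begin{itemize}
\item[(i)] For $m\ge1$, $r_{m+1}$ is tame if and only if $r_{m+1}\asymp r_m$. In that case $r_m$ is also tame.
\item[(ii)] If $r_1(x)\lesssim r_1(s)$ for $x\le s$, then every $r_m$ is tame.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Lemma \ref{L:basic}(i), applied to $V^{m-1}f$ with order $2$, gives $h_{m+1}^2\le2r_mr_{m+1}$. If $r_{m+1}$ is tame, Lemma \ref{L:ratio}(iii) then yields $r_{m+1}\lesssim r_m$. The reverse bound is Lemma \ref{L:ratio}(ii).

Conversely, let $r_{m+1}\asymp r_m$. For $s\le x\le s+h_m(s)$ we have $r_{m+1}(x)\ge\frac12r_{m+1}(s)$, and so $r_m(x)\gtrsim r_m(s)$. Therefore
\[
\log2=\int_s^{s+h_m(s)}\frac{dx}{r_m(x)}\lesssim\frac{h_m(s)}{r_m(s)}.
\]
Thus $r_m$ is tame, and so is the equivalent function $r_{m+1}$.

(ii) Suppose that $r_m(x)\le Cr_m(s)$ for $x\le s$. Then for such $x$,
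\[
V^mf(x)\le V^mf(s)e^{-(s-x)/(Cr_m(s))},
\]
and integration gives $r_{m+1}\le Cr_m$. By induction and Lemma \ref{L:ratio}(ii), all the $r_m$ are equivalent. Now apply (i).
\end{proof}

\begin{example}\label{E:tame}
For each $m\ge1$, a sequence $\eta\in\co$ such that $r(\eta_{a^m})$ is tame, $r(\eta_{a^{m+1}})$ is not tame, and $r(\eta_a)$ is not equivalent to a monotone sequence.
\end{example}

\begin{proof}[Construction]
Let $\alpha=m+\frac12$ and $E=(-\infty,0]\cup\{4^j\mid j\ge1\}$, and put
\[
\rho(x)=\alpha+\operatorname{dist}(x,E),\qquad f(x)=\exp\int_0^x\frac{\alpha}{\rho(y)}\,dy.
\]
Then $f\in\Q$. Choose $\eta$ with $f_\eta\asymp f$. For $1\le i\le m$, almost everywhere,
\[
(f\rho^i)'=(\alpha+i\rho')f\rho^{i-1}\asymp f\rho^{i-1}.
\]
Hence $V^if\asymp f\rho^i$ and $r_i\asymp\rho$ for these $i$. The function $\rho$ is Lipschitz and unbounded, and it equals $\alpha$ at every $4^j$. This proves the first and third assertions.

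If $T=4^j$ and $0\le y\le T/4$, then $(f\rho^m)(T-y)=(1+y/\alpha)^{-1/2}(f\rho^m)(T)$. Integrating in $y$ gives $r_{m+1}(T)\gtrsim\sqrt T$, whereas $r_m(T)\asymp1$. By Proposition \ref{P:orders}(i), $r_{m+1}$ is not tame.
\end{proof}

We turn to the conditions that govern upper cancellation. For $F\in\Q$ and $\mu\ge1$ put
\[
F[s;\mu]=\frac{F(s+\log\mu)}{\mu},\qquad\ell_F(s)=\log\Big(e+\frac{e^s}{F(s)}\Big).
\]
The function $\ell_F>1$ is nondecreasing and tends to $\infty$, and $\ell_F(s)\lesssim s$ for $s\ge1$. Also
\begin{equation}\label{e:bracket}
C^{-1}F[s;\mu]\le F[s;C\mu]\le F[s;\mu]\qquad(C\ge1).
\end{equation}

\begin{definition}\label{D:slow}
A function $F\in\Q$ is slow if $F(s)\lesssim F[s;\ell_F(s)]$. A sequence $\eta\in\co$ is slow if it is strictly positive and $\eta_n\lesssim\eta_{\lceil n\log(e+1/\eta_n)\rceil}$.
\end{definition}

By \eqref{e:bracket}, slowness in $\Q$ is preserved under equivalence. It says that $e^{-s}F(s)$ drops by at most a fixed factor under the map $s\mapsto s+\log\ell_F(s)$. Applying this map $d$ times and using the monotonicity of $\ell_F$, we find that a slow $F$ satisfies
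\begin{equation}\label{e:iterate}
F(s)\lesssim F[s;\ell_F(s)^d]\qquad\text{for each fixed }d\in\mathbb N.
\end{equation}

\begin{lemma}\label{L:slow}
A slow sequence is regular. A nonzero $\eta\in\co$ is slow if and only if $f_\eta$ is slow.
\end{lemma}

\begin{proof}
Let $\eta$ be slow with constant $C$, and fix an integer $M\ge2C$. There is an $n_0$ such that $\eta_n\le C\eta_{Mn}$ for $n\ge n_0$. With $n_i=M^in_0$, the numbers $n_i\eta_{n_i}$ at least double at each step. So for $n_i\le n\le n_{i+1}$,
\[
\sum_{j=1}^n\eta_j\le n_0\eta_1+M\sum_{j=0}^in_j\eta_{n_j}\lesssim n_i\eta_{n_i}\le Cn\eta_n .
\]
Thus $\eta$ is regular.

By Lemma \ref{L:model}(i) and \eqref{e:bracket}, $f_\eta$ is slow if and only if $\eta_a$ is. If either $\eta$ or $\eta_a$ is slow, then it is regular, and in both cases $\eta\asymp\eta_a$. The other sequence is then slow as well, because $(\eta_a)_{jn}\ge(\eta_a)_n/j$ for all $j$ and $n$.
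\end{proof}

The next result explains why there are just two kinds of principal ideals with upper cancellation. Under its hypothesis, a ratio that once becomes small in comparison with $\ell_F$, far enough out, stays bounded from then on.

\begin{proposition}\label{P:dichotomy}
Let $f\in\Q$, $m\ge1$ and $F=V^mf$, and assume that $F'(s)\lesssim F[s;\ell_F(s)]$. Then either $f$ is slow, or $f(2x)\lesssim f(x)$ for $x\ge0$.
\end{proposition}

\begin{proof}
Write $\phi=F'\in\Q$, $r=r_m$, $\ell=\ell_F$ and $s^*=s+\log\ell(s)$. By hypothesis there is a $\delta>0$ with $F(s^*)\ge2\delta\ell(s)\phi(s)$ for all $s$. Call $s$ \textit{low} if $r(s)\le\delta\ell(s)$.

Let $s$ be low, and write $\phi(s^*)=\theta\ell(s)\phi(s)$, where $0<\theta\le1$. On $[s,s^*]$ we have $\phi(x)\le\ell(s)\phi(s)\min(e^{x-s^*},\theta)$. Hence
\[
\delta\le\frac{F(s^*)-F(s)}{\ell(s)\phi(s)}\le\int_0^\infty\min(e^{-y},\theta)\,dy=\theta\Big(1+\log\frac1\theta\Big)\le1 .
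\]
It follows that $\theta\ge\theta_0$ for some $\theta_0>0$ depending only on $\delta$, and that
\[
r(s^*)\le K:=(1+\delta)/\theta_0.
\]
For $s\le x\le s^*$ we also have $\phi(x)\ge\phi(s^*)e^{x-s^*}\ge\theta_0\phi(s)e^{x-s}$ and $F(x)\le F(s)e^{x-s}$. So $r(x)\le r(s)/\theta_0$ on this interval.

Suppose that some low $s$ satisfies $\delta\ell(s)\ge K$. Then $s^*,s^{**},\dots$ are all low, they tend to $\infty$, and $r\le K/\theta_0$ on $[s^*,\infty)$. So $r$ is bounded, and Lemma \ref{L:ratio}(ii) gives $f\asymp\phi\asymp F$. The hypothesis now says that $F$, and hence $f$, is slow.

Otherwise $r(s)>\delta\ell(s)$ for all large $s$. Then $(\log F)'\to0$, so $\log F(s)=o(s)$ and $\ell(s)\sim s$. This in turn gives $(\log F)'(s)=O(1/s)$, so that $F(3x)\lesssim F(x)$ for $x\ge1$. By Lemma \ref{L:basic}(i) and \eqref{e:crude},
\[
x^mf(2x)\lesssim F(3x)\lesssim F(x)\lesssim x^mf(x)\qquad(x\ge1).
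\]
For $0\le x\le1$ we have $f(2x)\le ef(x)$.
\end{proof}

\section{\leftline{\bf Optimal bounds for lower order means}}\label{S:4}

From now on $1\le p<q$, and
\[
k=p-1,\qquad m=q-1,\qquad d=q-p=m-k.
\]
We ask how large or how small $V^kg$ can be, given bounds on $V^mg$.

\begin{definition}\label{D:env}
Let $f\in\Q$, $F=V^mf$, and let $\Theta\in\Q$ with $\Theta\ge F$. The envelopes of $F$ are
\[
F^\sharp(s)=\frac{F(s)}{h_m(s)^d},\qquad F^\flat(s)=F[s;\ell_F(s)^d],\qquad F^\Theta(s)=F[s;\lambda(s)^d],
\]
where $\lambda(s)$ is the least $\lambda\ge1$ with $2\Theta(s-\lambda)\le F(s+d\log\lambda)$.
\end{definition}

The number $\lambda(s)$ exists because the left side of the last inequality decreases to $0$ as $\lambda\to\infty$, while the right side increases. By \eqref{e:bracket}, $F^\flat$ increases with $F$, and equivalent functions $F$ have equivalent $F^\flat$. The envelope $F^\flat$ plays the part that $\widehat\eta$ plays in first order \cite{KWdens}. The envelope $F^\sharp$ is a version of the quantity $\inf_{h>0}F(s+h)/h^d$, which Hayman and Stewart \cite{HS} compared with the $d$-th derivative.

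In the next three propositions, $f$, $F$ and $\Theta$ are as in Definition \ref{D:env}.

\begin{proposition}\label{P:sharp}
{\rm(i)} If $g\in\Q$ and $V^mg\le F$, then $V^kg\le2\,d!\,F^\sharp$.

{\rm(ii)} Let $\chi_1\le\chi_2\le\dots$ be members of $\Q$, none of which dominates $F^\sharp$. Then there is a $g\in\Q$ with $V^mg\le F$ such that no $\chi_j$ dominates $V^kg$.
\end{proposition}

\begin{proof}
Fix $s$ and put $h=h_m(s)$.

(i) By Lemma \ref{L:basic}(i), $V^kg(s)h^d/d!\le V^mg(s+h)\le2F(s)$.

(ii) Let $u=s-h/2$ and $g_s=F(s)h^{-m}b_u$. We use \eqref{e:bump} and $h\ge\log2$; all constants will depend only on $m$. First, $V^kg_s(s)\asymp F^\sharp(s)$. Next, $F(u)\ge F(s)/2$ by convexity. Hence $V^mg_s(x)\lesssim F(u)e^{x-u}\le F(x)$ for $x\le u$, and $V^mg_s(x)\lesssim F(u)\le F(x)$ for $u\le x\le s+h$. For $x\ge s+h$, the convexity of $F^{1/m}$ gives
\[
F(x)\ge(2^{1/m}-1)^m\Big(\frac{x-s}h\Big)^mF(s)\gtrsim V^mg_s(x).
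\]
Thus $V^mg_s\le CF$ with $C$ independent of $s$.

Choose $s_j$ with $F^\sharp(s_j)\ge4^j\chi_j(s_j)$, and let $g=C^{-1}\sum_{j\ge1}2^{-j}g_{s_j}$. Each $g_{s_j}$ is at most $CF$, so $g\in\Q$. Moreover $V^mg\le F$ and $V^kg(s_j)\gtrsim2^j\chi_j(s_j)$.
\end{proof}

\begin{proposition}\label{P:below}
Let $g\in\Q$.
\begin{itemize}
\item[(i)] If $F\le V^mg\le\Theta$, then $V^kg\gtrsim F^\Theta$.
\item[(ii)] If $F\le V^mg$, then $V^kg\gtrsim F^\flat$.
\item[(iii)] For $\Theta(x)=F(x)+(e^xF(x))^{1/2}$ one has $F^\Theta\lesssim F^\flat$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $G=V^mg\ge F$. Suppose that $\lambda\ge1$, $t=s+d\log\lambda$ and $2G(s-\lambda)\le G(t)$. Lemma \ref{L:basic}(iv), applied to $V^kg$ with order $d$, gives
\[
(1-2^{-1/d})\,G(t)^{1/d}\le(d+2)\lambda\,\big(V^kg(s)\big)^{1/d}.
\]
Hence $V^kg(s)\gtrsim F[s;\lambda^d]$. For (i), take $\lambda=\lambda(s)$. For (ii), choose $K\ge1$ with $2G(x)\le Ke^x$ for all $x$, and take $\lambda=(1+\log K)\ell_F(s)$. Then $2G(s-\lambda)\le e^{s-\ell_F(s)}\le F(s)\le G(t)$, and we conclude by \eqref{e:bracket}.

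In (iii), $\Theta\in\Q$. With $\epsilon=e^{-s}F(s)$ and $\lambda=\lambda(s)$,
\[
e^{s-\lambda}\epsilon^{1/2}\le\Theta(s-\lambda)\le F(s+d\log\lambda)\le\lambda^de^s\epsilon .
\]
So $1/\epsilon\le e^{2(d+1)\lambda}$, and $\ell_F(s)\lesssim\lambda(s)$. Apply \eqref{e:bracket} again.
\end{proof}

The main step is to show that these lower bounds are attained along sparse sequences. We do so by making $f$ constant on most of each of a series of long intervals. The device of spacing such modifications so widely that they do not interact is taken from \cite[Examples 4.3 and 4.7]{KW}.

\begin{proposition}\label{P:attained}
Every sequence $s_j\to\infty$ has a subsequence for which there is a $g\in\Q$ with
\[
F\lesssim V^mg\lesssim\Theta\qquad\text{and}\qquad V^kg(s_j)\lesssim F^\Theta(s_j).
\]
\end{proposition}

\begin{proof}
Put $\lambda_j=\lambda(s_j)$, $u_j=s_j-\lambda_j$ and $t_j=s_j+d\log\lambda_j$. Then
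\[
F^\Theta(s_j)=\lambda_j^{-d}F(t_j),\qquad\lambda_j\le t_j-u_j\le(d+1)\lambda_j .
\]
If $\lambda_j=1$ infinitely often, take $g=f$. So we may assume that $\lambda_j>1$ for all $j$. By minimality, $2\Theta(u_j)=F(t_j)$. Hence $u_j\to\infty$, and we may assume that $u_j\ge1$. If $f$ is bounded, then $g=f$ works again, since by \eqref{e:crude}
\[
F^\Theta(s_j)\ge s_j^{-d}F(s_j)\gtrsim s_j^k\gtrsim V^kf(s_j).
\]
Assume therefore that $f$ is unbounded, so that $F(x)/x^m\to\infty$.

Since $2F(u_j)\le F(t_j)$, parts (i) and (iv) of Lemma \ref{L:basic} give
\[
f(u_j)\lesssim\lambda_j^{-m}F(t_j)\lesssim f(t_j).
\]
We can thus choose $c_j\in[f(u_j),f(t_j)]$ with $c_j\asymp\lambda_j^{-m}F(t_j)$. Let $\beta_j=c_jb_{u_j}$. Uniformly in $j$,
\begin{equation}\label{e:beta}
V^m\beta_j(t_j)\asymp F(t_j)\qquad\text{and}\qquad V^m\beta_j\lesssim\Theta .
\end{equation}
The first relation is immediate from \eqref{e:bump}. For the second, if $x\le t_j$ then $V^m\beta_j(x)\lesssim\Theta(u_j)b_{u_j}(x)\le\Theta(x)$. If $x\ge t_j$, then by Lemma \ref{L:basic}(i),
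\[
V^m\beta_j(x)\lesssim F(t_j)+f(t_j)(x-t_j)^m\lesssim F(x)\le\Theta(x).
\]

We have $c_je^{-u_j}\lesssim\Theta(u_j)e^{-u_j}\to0$, and $V^m\beta_i=o(F)$ at $+\infty$ for each fixed $i$. Passing to a subsequence, we can therefore arrange that for $j\ge2$,
\begin{equation}\label{e:sparse}
\begin{gathered}
t_{j-1}<u_j,\qquad\beta_j\le2^{-j}f\ \text{ on }(-\infty,t_{j-1}],\\
\sum_{i<j}V^m\beta_i\le F\ \text{ on }[u_j,\infty).
\end{gathered}
\end{equation}
Set $t_0=-\infty$ and define
\[
g(x)=
\begin{cases}
\max\big(f(x),\beta_j(x)\big)&\text{for }t_{j-1}<x\le u_j,\\
\max\big(c_j,f(t_j)e^{x-t_j}\big)&\text{for }u_j\le x\le t_j.
\end{cases}
\]
The pieces join continuously, with $g(u_j)=c_j$ and $g(t_j)=f(t_j)$. It follows that $g\in\Q$ and that $\beta_j\le g\le f+\sum_i\beta_i$ for every $j$. Let $G=V^mg$.

Let $t_{j-1}<x\le t_j$. By \eqref{e:sparse}, the terms with $i\ne j-1,j$ contribute at most $2F(x)$ to $\sum_iV^m\beta_i(x)$. So $G\lesssim\Theta$ by \eqref{e:beta}. At $x=t_j$ the same bound $2F(x)$ covers all $i\ne j$, whence
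\begin{equation}\label{e:match}
G(t_j)\asymp F(t_j).
\end{equation}

Next we show that $F\lesssim G$. We have $g\ge f$ on $(t_{j-1},u_j]$. For $j=1$ this gives $F\le G$ on that interval. For $j\ge2$ and $x$ in that interval, Lemma \ref{L:basic}(iii) and \eqref{e:match} give
\[
F(x)^{1/m}\le F(t_{j-1})^{1/m}+G(x)^{1/m}\lesssim G(x)^{1/m}.
\]
For $u_j\le x\le t_j$, we use the convexity of $F^{1/m}$, the bound just proved at $u_j$, and \eqref{e:bump}:
\begin{align*}
F(x)^{1/m}&\le F(u_j)^{1/m}+\frac{x-u_j}{\lambda_j}F(t_j)^{1/m}\\
&\lesssim G(u_j)^{1/m}+\big(V^m\beta_j(x)\big)^{1/m}\le2G(x)^{1/m}.
\end{align*}

It remains to estimate $V^kg(s_j)$. The part of $g$ to the right of $u_j$ contributes at most
\[
c_j\lambda_j^k+f(t_j)e^{s_j-t_j}\lesssim\lambda_j^{-d}F(t_j).
\]
The part to the left contributes nothing if $k=0$. If $k\ge1$, it contributes
\begin{align*}
\int_{-\infty}^{u_j}\frac{(s_j-y)^{k-1}}{(k-1)!}\,g(y)\,dy
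&\le\lambda_j^{-d}\int_{-\infty}^{u_j}(t_j-y)^{m-1}g(y)\,dy\\
&\lesssim\lambda_j^{-d}G(t_j).
\end{align*}
By \eqref{e:match}, $V^kg(s_j)\lesssim F^\Theta(s_j)$.
\end{proof}

\begin{corollary}\label{C:diagonal}
For $i\ge1$ let $f_i,\Theta_i\in\Q$ with $F_i:=V^mf_i\le\Theta_i$. Suppose that no finite sum of the $F_i^{\Theta_i}$ dominates a given $\chi\in\Q$. Then there are $g_i\in\Q$ with $F_i\lesssim V^mg_i\lesssim\Theta_i$, the constants depending on $i$, such that no finite sum of the $V^kg_i$ dominates $\chi$.
\end{corollary}

\begin{proof}
On each half-line $(-\infty,T]$, the function $\lambda$ belonging to $F_1$ and $\Theta_1$ is bounded, and so $F_1^{\Theta_1}(s)\asymp e^s\asymp\chi(s)$ there. Hence we can choose $s_j\ge j$ with $\chi(s_j)\ge j\sum_{i\le j}F_i^{\Theta_i}(s_j)$. Apply Proposition \ref{P:attained} for $i=1,2,\dots$ in turn, each time to the subsequence obtained at the previous step. Along the diagonal subsequence, $V^kg_i=o(\chi)$ for every $i$.
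\end{proof}

\section{\leftline{\bf Arithmetic mean cancellations of all orders}}\label{S:5}

We begin with two formal observations. First, taking means preserves inclusions. So for each of the three cancellations, type $(q,1)$ implies type $(q,p)$, and type $(q,p)$ implies type $(q,q-1)$. Second, equality cancellation implies lower cancellation of the same type. Indeed, as noted in \cite[Section 4]{KW} for $q=2$, the inclusion $J_{a^q}\subset I_{a^q}$ is equivalent to $(I+J)_{a^q}=I_{a^q}$.

\begin{theorem}\label{T:general}
Let $I$ be an ideal, let $1\le p<q$, and put
\[
\mathcal F=\{V^{q-1}f\mid f\in\Q(I)\},\qquad\mathcal X=\{V^{p-1}f\mid f\in\Q(I)\}.
\]
Each condition below is sufficient for the indicated cancellation of type $(q,p)$. If $I_a$ is countably generated, it is also necessary.
\begin{itemize}
\item[(i)] {\rm(Lower.)} For each $F\in\mathcal F$, some $\chi\in\mathcal X$ dominates $F^\sharp$.
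\item[(ii)] {\rm(Upper.)} Each $\chi\in\mathcal X$ is dominated by $F^\flat$ for some $F\in\mathcal F$.
\item[(iii)] {\rm(Equality.)} The condition in {\rm(i)} holds and, however one assigns to each $F\in\mathcal F$ a function $\Theta_F\in\mathcal F$ with $\Theta_F\ge F$, each $\chi\in\mathcal X$ is dominated by a finite sum of the envelopes $F^{\Theta_F}$.
\end{itemize}
\end{theorem}

\begin{proof}
The sets $\Q(I)$ and $\Q(J)$ are cones, so constants can be absorbed into their members. Sufficiency in (i) then follows from Proposition \ref{P:sharp}(i), and in (ii) from Proposition \ref{P:below}(ii). For (iii), let $J_{a^q}=I_{a^q}$. Then $J_{a^p}\subset I_{a^p}$ by (i). For each $F\in\mathcal F$ choose $g_F\in\Q(J)$ and $\Theta_F\in\mathcal F$ with $F\le V^mg_F\le\Theta_F$. Proposition \ref{P:below}(i) gives $F^{\Theta_F}\lesssim V^kg_F$, and so $I_{a^p}\subset J_{a^p}$.

For necessity, let $f_1\le f_2\le\dots$ generate $\Q(I)$, and put $F_i=V^mf_i$.

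Suppose that (i) fails for some $F$. Apply Proposition \ref{P:sharp}(ii) with $\chi_j=V^kf_j$, and let $\Q(J)$ be generated by the resulting $g$. Then $J_{a^q}\subset I_{a^q}$ but $J_{a^p}\not\subset I_{a^p}$.

Suppose that (ii) fails for some $\chi$, and put $\Theta_i=F_i+(e^xF_i)^{1/2}$. The $F_i^\flat$ increase with $i$, so by Proposition \ref{P:below}(iii) no finite sum of the $F_i^{\Theta_i}$ dominates $\chi$. Let $\Q(J)$ be generated by the functions $g_i$ of Corollary \ref{C:diagonal}. Then $J_{a^q}\supset I_{a^q}$ but $J_{a^p}\not\supset I_{a^p}$.

Finally, equality cancellation implies lower cancellation, and hence the condition in (i). Suppose that the second condition in (iii) fails for some $\chi$ and some assignment. Apply Corollary \ref{C:diagonal} with $\Theta_i=\Theta_{F_i}$. Since now $\Theta_i\in\mathcal F$, the resulting ideal satisfies $J_{a^q}=I_{a^q}$, while $J_{a^p}\ne I_{a^p}$.
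\end{proof}

We come to the two main theorems. They are stated for $I=(\eta)$, but the cancellations depend only on $I_a$. So they apply equally to every ideal with $I_a=(\eta_a)$, such as the Marcinkiewicz ideal with $\Sigma(I)=\{\xi\in\co\mid\xi_a=O(\eta_a)\}$.

\begin{theorem}\label{T:lower}
Let $0\ne\eta\in\co$, $I=(\eta)$ and $1\le p<q$. The following are equivalent.
\begin{itemize}
\item[(i)] $I$ has equality cancellation of type $(q,p)$.
\item[(ii)] $I$ has lower cancellation of type $(q,p)$.
\item[(iii)] $r(\eta_{a^{q-1}})$ is tame.
\end{itemize}
If $q\ge3$, they are also equivalent to $\eta_{a^q}\,\eta_{a^{q-2}}\asymp(\eta_{a^{q-1}})^2$.
\end{theorem}

\begin{proof}
Let $f=f_\eta$ and $F=V^mf$. We have already seen that (i) implies (ii).

If (ii) holds, then $I$ has lower cancellation of type $(q,q-1)$. Theorem \ref{T:general}(i) for that type gives $F/h_m\lesssim F'$, that is, $r_m\lesssim h_m$. By Lemma \ref{L:ratio}(iii), this is (iii).

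Assume (iii). It suffices to prove (i) for $p=1$. By Lemma \ref{L:ratio},
\[
F^\sharp=\frac{F}{(h_m)^m}\lesssim\frac{F}{r_1r_2\cdots r_m}=f .
\]
So Proposition \ref{P:sharp}(i) shows that, for $g\in\Q$,
\begin{equation}\label{e:cancel}
V^mg\lesssim V^mf\ \Longrightarrow\ g\lesssim f.
\end{equation}
Only the tameness of $r_m$ has been used here.

Now let $J_{a^q}=I_{a^q}$. By \eqref{e:cancel}, $J_a\subset I_a$. There are $g\in\Q(J)$ and $K\ge1$ such that $G=V^mg$ satisfies $F\le G\le KF$. We bound $G'$ from below as in the classical monotone density theorem \cite[Section 1.7]{BGT}. Since $r_m(s-y)\le C(r_m(s)+y)$ for $y\ge0$, integration of $(\log F)'=1/r_m$ gives
\[
F\big(s-Mr_m(s)\big)\le(1+M)^{-1/C}F(s)\qquad(M>0).
\]
Fix $M$ with $(1+M)^{1/C}\ge2K$. By the convexity of $G$,
\[
G'(s)\ge\frac{G(s)-G(s-Mr_m(s))}{Mr_m(s)}\ge\frac{F(s)}{2Mr_m(s)}=\frac{F'(s)}{2M}.
\]
Also $G'\lesssim F'$, because $g\lesssim f$. Hence $G/G'\asymp r_m$ is tame, and \eqref{e:cancel} holds with $f$ and $g$ interchanged. Therefore $f\lesssim g$, and $I_a\subset J_a$.

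The last assertion is Proposition \ref{P:orders}(i).
\end{proof}

When (iii) fails, the ideal that violates (ii) comes from a single function $g$. It can therefore be taken to be a principal ideal $(\xi)$, and then $(\xi+\eta)$ violates (i). So Wodzicki's question has the following exact answer: \textit{a nonzero $\eta\in\co$ has the property that $\xi_{a^2}\asymp\eta_{a^2}$ implies $\xi_a\asymp\eta_a$ for all $\xi\in\co$ if and only if it satisfies \eqref{e:tame}.}

\begin{theorem}\label{T:upper}
Let $0\ne\eta\in\co$ and $1\le p<q$. Then $(\eta)$ has upper cancellation of type $(q,p)$ if and only if $\eta$ satisfies the exponential $\Delta_2$-condition or is slow.
\end{theorem}

\begin{proof}
Let $f=f_\eta$ and $F=V^mf$. The exponential $\Delta_2$-condition is equivalent to $f(2x)\lesssim f(x)$ for $x\ge0$.

If the cancellation holds, then it holds in type $(q,q-1)$. Theorem \ref{T:general}(ii) for that type gives $F'(s)\lesssim F[s;\ell_F(s)]$. Now apply Proposition \ref{P:dichotomy} and Lemma \ref{L:slow}.

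For the converse we may take $p=1$, so that $d=m$, and we must show that $f\lesssim F^\flat$. Both functions are equivalent to $e^s$ for $s\le1$. Under the exponential $\Delta_2$-condition, \eqref{e:crude} gives, for $s\ge1$,
\[
F^\flat(s)\ge\frac{F(s)}{\ell_F(s)^m}\gtrsim\frac{F(s)}{s^m}\gtrsim f(s/2)\gtrsim f(s).
\]
If $\eta$ is slow, then by Lemma \ref{L:slow} it is regular, so $F\asymp f$ and $F$ is slow. In this case \eqref{e:iterate} is the required estimate.
\end{proof}

\begin{corollary}\label{C:summary}
{\rm(i)} If $r(\eta_a)$ is equivalent to a monotone sequence, then $(\eta)$ has lower and equality cancellation of every type.

{\rm(ii)} A principal ideal with upper cancellation of one type has all three cancellations of every type.

{\rm(iii)} For every $q_0\ge2$ there is a principal ideal that has equality cancellation of type $(q,p)$ exactly when $q\le q_0$.
\end{corollary}

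\begin{proof}
Since $r(\eta_a)\ge1$, the monotone sequence in (i) can be taken nondecreasing. So (i) follows from Proposition \ref{P:orders}(ii) and Theorem \ref{T:lower}. In (ii), Theorem \ref{T:upper} gives upper cancellation of every type. It also shows that $r(\eta_a)$ is equivalent to $\log$ or to $1$, so (i) applies. For (iii), use Example \ref{E:tame} with $m=q_0-1$, together with Proposition \ref{P:orders}(i).
\end{proof}

Example \ref{E:tame} shows that the conditions of \cite{KW} for lower and for equality cancellation are not necessary. Neither is their condition for upper cancellation.

\begin{example}\label{E:slow}
A slow sequence $\eta$ for which $r(\eta_a)$ is bounded and $\widehat\eta=o(\eta)$.
\end{example}

\begin{proof}[Construction]
For large $n$ let $\eta_n=n^{-1/\log\log n}=e^{-w(\log n)}$, where $w(x)=x/\log x$. Since $w'(x)\sim1/\log x$, the difference $w(x+2\log w(x))-w(x)$ is bounded. So $\eta$ is slow, hence regular, and $r(\eta_a)$ is bounded. The index $\nu$ defining $\widehat\eta_n$ satisfies $\nu\ge n$ and $\nu(\eta_a)_\nu\ge n\eta_1$, so $\nu\gtrsim n/\eta_n$. Since $w(x+\frac12w(x))-w(x)\to\infty$, we get $\widehat\eta_n\asymp\eta_\nu=o(\eta_n)$.
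\end{proof}

The case $q=2$ of the next example answers the question raised after \cite[Theorem 4.8]{KW}. An ideal with $I=I_a$ has every lower cancellation, because $J_{a^p}\subset J_{a^q}$. So the example also shows that the equivalence of (i) and (ii) in Theorem \ref{T:lower} does not extend to countably generated ideals. For the failure of first order cancellation in a countably generated ideal with $I=I_a$, see \cite[Example 5.5]{KWdens}.

\begin{example}\label{E:regular}
A countably generated ideal $I=I_a$ such that every member of $\Sigma(I)$ is bounded above by a regular member of $\Sigma(I)$, and such that for every $q\ge2$ there is an ideal $J$ with $J_{a^q}=I$ and $J_{a^{q-1}}\ne I$.
\end{example}

\begin{proof}[Construction]
Divide $[0,\infty)$ into consecutive intervals, let $\psi_1$ increase linearly from $j$ to $j+1$ on the $j$-th interval, and put $\psi_{i+1}=\exp(\psi_i^3)$. Take the $j$-th interval of length at least $1$ and so long that $(\log\psi_i)'\le\frac1{10}$ on it for all $i\le j$. Let $x_i$ be the left endpoint of the $i$-th interval. Define
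\[
f_i(x)=e^{x/2}\psi_i(x)\ \text{ for }x\ge x_i,\qquad f_i(x)=f_i(x_i)e^{x-x_i}\ \text{ for }x\le x_i .
\]
Then $f_i\in\Q$ and $(\log f_i)'\ge\frac12$, so $Vf_i\le2f_i$. Choose $\eta^{(i)}$ with $f_{\eta^{(i)}}\asymp f_i$. The mean of $\eta^{(i)}$ is regular, and hence so is $\eta^{(i)}$. Let $I$ be generated by these sequences. Every member of $\Sigma(I)$ is bounded above by a multiple of a finite sum of them, and such a sum is regular. In particular $I=I_a$.

Take $p=q-1$, so that $d=1$. Put $F_i=V^mf_i\asymp f_i$ and $\Theta_i=F_i+F_{i+1}$. Fix $i$ and let $\mu=\frac12\psi_i(s)^3$, which tends to $\infty$ with $s$. For large $s$,
\begin{gather*}
\Theta_i(s-\mu)\ge e^{-\mu}f_{i+1}(s)=e^{\mu}e^{s/2},\\
F_i(s+\log\mu)\lesssim\mu^{3/5}f_i(s)\asymp\mu^{14/15}e^{s/2}.
\end{gather*}
Hence $\lambda(s)>\mu$ for large $s$, and
\[
F_i^{\Theta_i}(s)\le F_i[s;\mu]\lesssim\mu^{-1/15}e^{s/2}=o(f_1(s)).
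\]
Apply Corollary \ref{C:diagonal} with $\chi=V^kf_1$, and let $\Q(J)$ be generated by the $g_i$. Then $J_{a^q}=I_{a^q}=I$, while $J_{a^{q-1}}\not\supset I$.
\end{proof}

We end by showing that the countability hypothesis cannot be dropped from the necessity statements in Theorem \ref{T:general}(i) and (ii). Both examples are of type $(2,1)$.

\begin{example}\label{E:nolower}
An ideal that has lower cancellation but fails the condition in Theorem \ref{T:general}{\rm(i)}.
\end{example}

\begin{proof}[Construction]
Choose $f\in\Q$ for which $r=r_1$ is not tame. For instance, apply $V$ to the function of Example \ref{E:tame} with $m=1$. Let $F=Vf$ and $h=h_1$, and take $I$ with $\Q(I)=\{g\in\Q\mid Vg\lesssim F\}$. By its definition, $I$ has lower cancellation (cf.\ \cite[Proposition 4.1]{KW}).

If some $g\in\Q(I)$ dominated $F^\sharp=F/h$, we would have $\int_{-\infty}^sF/h\lesssim F(s)$. But for $s-r(s)/2\le x\le s$ we have $F(x)\ge F(s)/2$ and $h(x)\le h(s)+s-x$, so
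\[
\int_{-\infty}^s\frac{F(x)}{h(x)}\,dx\ge\frac{F(s)}2\log\Big(1+\frac{r(s)}{2h(s)}\Big).
\]
This would give $r\lesssim h$, contradicting Lemma \ref{L:ratio}(iii).
\end{proof}

\begin{example}\label{E:noupper}
An ideal that has upper cancellation but fails the condition in Theorem \ref{T:general}{\rm(ii)}.
\end{example}

\begin{proof}[Construction]
Call $A\subset[2,\infty)$ \textit{thin} if, for some $\epsilon>0$, the sets $A\cap[T,2T]$ can be covered by $O(T^{1-\epsilon})$ unit intervals. Finite unions of thin sets are thin, and the complement of a thin set in $[2,\infty)$ is unbounded. If $A$ is thin, then so is
\[
A(C)=\{x\ge2\mid\operatorname{dist}(x,A)\le C\log x\}
\]
for every $C>0$. Put $w_\gamma(x)=e^{x/2}x^\gamma$ for $x\ge2$. When $0\le\gamma\le1$, extend $w_\gamma$ to the left by a multiple of $e^x$ so as to obtain a member of $\Q$.

Consider the $f\in\Q$ for which there are $N\ge1$, $0\le\gamma<\frac14$ and a thin set $A$ with
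\[
f\lesssim w_N\ \text{ on }[2,\infty),\qquad f\lesssim w_\gamma\ \text{ on }[2,\infty)\setminus A .
\]
This class is closed under sums and under domination in $\Q$, so it is $\Q(I)$ for some ideal $I$. Fix such an $f$, with data $N,\gamma,A$, and let $F=Vf$.

We have $F\lesssim w_N$ on $[2,\infty)$, so $\ell_F(s)\asymp s$ there. For large $x\notin A(2N)$,
\[
F(x)\lesssim w_N(x-2N\log x)+w_\gamma(x)\lesssim w_\gamma(x).
\]
There are arbitrarily large $s$ with $s+\log s\notin A(2N)$, and for these,
\[
F^\flat(s)\asymp\frac{F(s+\log s)}s\lesssim s^{\gamma-1/2}w_0(s).
\]
So no $F^\flat$ dominates $w_0\in\Q(I)$, and the condition fails.

Now let $J_{a^2}\supset I_{a^2}$. We show that $f\in\Q(J)$. Choose $\delta>0$ with $\gamma+\delta<\frac14$, and $g\in\Q(J)$ with $G=Vg\ge w_{\gamma+\delta}$. We claim that $B=\{x\ge2\mid g(x)<w_\gamma(x)\}$ is thin. Let $x,s\in B$ with $0\le s-x\le s^\delta/2$. Then
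\[
G(x)\ge G(s)-(s-x)g(s)\ge\tfrac12w_{\gamma+\delta}(s),
\]
and by \eqref{e:crude},
\[
w_\gamma(x)>g(x)\gtrsim G(x)/x\gtrsim s^{-1}e^{(s-x)/2}w_\gamma(x).
\]
Hence $s-x\lesssim\log s$. Thus $B$ meets each subinterval of $[T,2T]$ of length $T^\delta/2$ in a set of diameter $O(\log T)$, which proves the claim.

Let $E=A\cup B\cup\{2\}$ and $\tilde f=\sup_{u\in E}w_{N+1}(u)b_u$. For $x,u\ge2$,
\[
w_{N+1}(u)b_u(x)=e^{x/2}u^{N+1}e^{-|x-u|/2}\lesssim w_{N+1}(x)e^{-|x-u|/4}.
\]
So $\tilde f\in\Q$, $\tilde f\lesssim w_{N+1}$ on $[2,\infty)$, and $\tilde f\lesssim w_0$ off the thin set $E(4N+4)$. Hence $\tilde f\in\Q(I)$, and there is a $\tilde g\in\Q(J)$ with $V\tilde g\ge V\tilde f\ge\tilde f$. By \eqref{e:crude}, $\tilde g(x)\gtrsim\tilde f(x)/x\ge w_N(x)$ for $x\in E$. On the rest of $[2,\infty)$ we have $f\lesssim w_\gamma\le g$. Therefore $f\lesssim g+\tilde g$, and $I_a\subset J_a$.
\end{proof}

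\end{document}
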